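# From even- to odd-frequency superfluidity through the polaron clouds of a Bose-Fermi mixture

Claude

*Autonomous unpublished manuscript*

## Abstract

Fermi statistics allows the order parameter of a superfluid to be odd in frequency, but in the bulk such a component is usually an admixture to an ordinary even-frequency one. Bosons with broken inversion symmetry have been proposed as a means of controlling it, and Eliashberg calculations for a Bose-Fermi mixture gave an admixture of ten percent or more. In this paper we show that the same coupling, treated to all orders, can bring the order parameter arbitrarily close to being purely odd in frequency. The boson clouds of two fermions do not commute, and the resulting phase $\theta$ rotates even-frequency into odd-frequency pairing. First, a toy model is solved exactly to exhibit this phase. Second, we consider a mixture in a superlattice of double wells with pair tunnelling. We prove that in three dimensions it is superfluid at nonzero temperature, and that for tightly bound pairs and fast bosons the odd-to-even ratio tends to $\frac12|\tan\theta|$. At $\theta=\pi/2$ the even-frequency part vanishes at least as fast as the inverse boson frequency, while the odd-frequency part and the critical temperature stay bounded away from zero. No mean-field or Migdal approximation is made.

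## I. Introduction

Superfluids are classified by the symmetry of their pairs, which includes the dependence on relative time. Berezinskii observed that this dependence may be odd [1], and odd-frequency correlations are now known in many settings [2]. General conditions for their appearance in quadratic Hamiltonians were obtained recently [3]. In a strongly coupled phonon superconductor a magnetic field can make the two components of the gap comparable, although the even one remains the majority [4]. Purely odd-frequency bulk states have been discussed in terms of composite order [5], found in dynamical mean-field theory of the two-channel Kondo lattice [6], and suggested for Bose-Fermi mixtures [7]. For one band and phonon exchange, however, they are excluded within parity- and time-reversal-invariant Eliashberg theory [8].

Arzamasovs and Liu [9] proposed to control the frequency dependence by making the boson dispersion asymmetric. The order parameter is the anomalous correlator

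$$F(x,\tau)=-\langle T_\tau\,c_{x\uparrow}(\tau)\,c_{0\downarrow}(0)\rangle ,\tag{1}$$

which for a singlet obeys $F(q,\omega_n)=F(-q,-\omega_n)$. They suggested that breaking inversion might lead to

$$F(q,\omega_n)=-F(-q,\omega_n)=-F(q,-\omega_n).\tag{2}$$

Their numerical solution of the Eliashberg equations in 1D gave a mixed gap with an odd part of 10% or more. How closely Eq. (2) can be approached was left open.

Here we show that it can be approached arbitrarily closely. The idea is as follows. Each fermion displaces the boson field and so carries a cloud [10]. When the bosons are asymmetric, the displacements made by two fermions do not commute. Below the boson frequency the fermion operators are then replaced by operators $a_1,a_2$ with

$$a_1a_2=-e^{2i\theta}a_2a_1 .\tag{3}$$

Time ordering in Eq. (1) still supplies the fermionic sign, so the correlator acquires a factor $e^{i\theta\,\mathrm{sgn}\,\tau}$. At $\theta=\pi/2$ this factor is odd in time.

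The phase of non-commuting displacements is familiar from trapped-ion gates [11], and boson baths are known to be able to change the statistics of impurities [12]. We are not aware of an earlier use of it to control the frequency parity of a superfluid. We measure the effect by

$$\mathcal R=\frac{\max_n|F_{\rm odd}(\omega_n)|}{\max_n|F_{\rm even}(\omega_n)|},\tag{4}$$

the analogue of the ratio used for the gap in Ref. [9]. A toy model illustrates the mechanism first, after which we prove that it operates in a superfluid phase. Throughout, $\hbar=k_B=1$ and $\beta=1/T$.

## II. Toy model

Consider the 1D mixture of Ref. [9],

$$H=H_F+\sum_q\omega_q\,b_q^\dagger b_q+g\sum_x n_x\,(b_x+b_x^\dagger),\tag{5}$$

with an arbitrary gapped dispersion $\omega_q>0$. Let the fermions be immobile, so that $H_F$ depends only on the densities $n_x$. Take a bound pair at sites $x\neq0$ and $0$, and choose the chemical potential so that it has the energy of the vacuum. A single fermion then costs half the binding energy, $E>0$.

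The two-body counterpart of Eq. (1) is $\chi(\tau)=\langle0|T_\tau c_{x\uparrow}(\tau)c_{0\downarrow}(0)|{\rm pair}\rangle$. It is calculated exactly in Appendix A. For $\tau>0$,

$$\chi(\tau)=Z\,e^{-E\tau}\,e^{\,i\theta-w(\tau)},\qquad \chi(-\tau)=\chi(\tau)^*,\tag{6}$$

where

$$w(\tau)=g^2\!\int\!\frac{dq}{2\pi}\frac{e^{iqx-\omega_q\tau}}{\omega_q^2},\qquad \theta={\rm Im}\,w(0),\qquad \ln\frac1Z=g^2\!\int\!\frac{dq}{2\pi}\frac1{\omega_q^2}.\tag{7}$$

The angle $\theta$ is an integral of $\sin(qx)(\omega_q^{-2}-\omega_{-q}^{-2})$, so it vanishes for a symmetric dispersion.

At $\tau=0$ the amplitude is real and continuous. Once the bosons have relaxed, for $|\tau|\gg1/\min\omega_q$, it becomes

$$\chi(\tau)\simeq Z\,e^{-E|\tau|}\,(\cos\theta+i\sin\theta\,{\rm sgn}\,\tau).\tag{8}$$

For fast bosons this holds during almost the whole time $1/E$ over which $\chi$ decays. Thus $\theta$ is the mixing angle between even- and odd-frequency pairing.

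Equation (7) also gives $|\theta|\le\ln(1/Z)$, so reaching $\theta=\pi/2$ requires $Z\le e^{-\pi/2}\approx0.21$. The cloud must contain more than one boson on average, and we therefore keep all orders in $g$ below.

## III. Odd-frequency superfluidity in a superlattice of double wells

We now turn to a many-body system. Take a periodic lattice of $N=L^d$ cells, with $L$ even. Each cell is a double well, $\ell=1,2$. Each well holds one boson mode and, owing to strong on-site repulsion, at most one spin-1/2 fermion. The operator

$$P^\dagger=(c_{1\uparrow}^\dagger c_{2\downarrow}^\dagger-c_{1\downarrow}^\dagger c_{2\uparrow}^\dagger)/\sqrt2=|S\rangle\langle0|$$

creates a singlet in the cell. The Hamiltonian of one cell is

$$h=\sum_{\ell\ell'}b_\ell^\dagger M_{\ell\ell'}b_{\ell'}+g\sum_\ell n_\ell(b_\ell+b_\ell^\dagger)-\mu(n_1+n_2)+Un_1n_2-J_{\rm ex}P^\dagger P,\tag{9}$$

$$M=\Omega\begin{pmatrix}1&-re^{i\varphi}\\-re^{-i\varphi}&1\end{pmatrix},\qquad 0\le r<1 .\tag{10}$$

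The complex boson tunnelling is the double-well version of an asymmetric dispersion. Such phases are produced by lattice shaking [13], and exchange in double wells is under experimental control [14]. The full Hamiltonian is

$$H=\sum_jh_j-\sum_{i<j}J_{ij}(P_i^\dagger P_j+P_j^\dagger P_i)+H_t-\eta\sum_j(P_j+P_j^\dagger).\tag{11}$$

Here $J_{ij}$ is pair tunnelling of the Penson-Kolb type [15] and $H_t$ is any single-fermion hopping. The field $\eta>0$ selects the phase of the condensate and is sent to zero after $L\to\infty$.

The cell is diagonalized by the displacement of Appendix A. A fermion in well $\ell$ displaces the bosons by $\alpha_\ell=-gM^{-1}e_\ell$. With $\gamma=g^2/[\Omega(1-r^2)]^2$ one finds

$$\theta={\rm Im}\langle\alpha_1,\alpha_2\rangle=2\gamma r\sin\varphi,\qquad Z=e^{-|\alpha_\ell|^2}=e^{-\gamma(1+r^2)},\qquad z=e^{-|\alpha_1+\alpha_2|^2}=Z^2e^{-4\gamma r\cos\varphi}.\tag{12}$$

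The bosons also induce an attraction $V=2g^2r\cos\varphi/[\Omega(1-r^2)]$ between the wells.

Write $|\tilde s\rangle$ for a fermion state $s$ together with its coherent boson cloud, and choose $\mu$ so that $|\tilde0\rangle$ and $|\tilde S\rangle$ both have zero energy. The four one-fermion states then have energy $E=(J_{\rm ex}+V-U)/2$, and the three triplets have energy $J_{\rm ex}$. Boson quanta cost at least $\Omega_0=\Omega(1-r)$.

Let $v$ bound the norm of the sum of all terms of $H$, other than $h_j$, that involve a given cell $j$. We assume

$$J_{\rm ex}\ge E,\qquad \Omega_0\ge E\ge2v+4T,\tag{13}$$

and put $D=1+v/T$. In the Gibbs state of $H$, define for one cell

$$F(\omega)=-\int_0^\beta d\tau\,e^{i\omega\tau}\langle c_{1\uparrow}(\tau)c_{2\downarrow}\rangle,\qquad m=\big\langle\,|\tilde0\rangle\langle\tilde S|\,\big\rangle ,$$

where $\omega$ is a fermionic Matsubara frequency. Thus $m$ is the condensate amplitude of dressed pairs. Our first result, proved in Appendix B, gives the frequency dependence.

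**Theorem 1.** *Assume Eq. (13). For every $L$, $\eta$ and $\omega$,*

$$\left|F(\omega)-\sqrt2\,Zm\,\frac{E\cos\theta-\omega\sin\theta}{E^2+\omega^2}\right|\le\frac{8D}{\Omega_0}+\frac{34\,TD^2}{E^2}.\tag{14}$$

*Anomalous correlators between different cells, within one well, or between equal spins are bounded by the right-hand side of Eq. (14). If $H_t=0$, then moreover*

$$|F_{\rm even}(\omega)|\le\frac{3|\cos\theta|}{E}+\frac{8D}{\Omega_0},\tag{15}$$

$$\left|F_{\rm odd}(\omega)+\sqrt2\,Zm\,\frac{\omega\sin\theta}{E^2+\omega^2}\right|\le\frac{17Zv\,|\omega|}{E(E^2+\omega^2)}+\frac{8D}{\Omega_0}.\tag{16}$$

It remains to show that $m$ survives as $\eta\to0$, uniformly in the boson frequency. This is done in Appendix C, by adapting the method of Dyson, Lieb and Simon [16] to dressed pairs.

**Theorem 2.** *Consider either of the following cases.*

*(i) $d=3$, $J_{ij}=J>0$ for nearest neighbours and zero otherwise, and $H_t=0$.*

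*(ii) $d$ is arbitrary, $J_{ij}=J/N$ for all $i\ne j$, and $H_t$ is translation invariant. The norms of the hopping terms that involve a given cell sum to at most $zJ/8$.*

*There is an absolute constant $C$ with the following property. If Eq. (13) holds, $0<T\le zJ/8$ and $E\ge CJ/z$, then $|m|\ge1/10$ for every $0<\eta\le zJ/C$ and all sufficiently large $L$.*

The particle-number symmetry is therefore broken spontaneously, with $T_c\ge zJ/8$ for all $\Omega_0\ge E$.

We now combine the two theorems, keeping $\gamma,r,\varphi,J$ and $T$ fixed. The leading term of Eq. (14) is of order $1/E$. Its even part peaks at the lowest frequency and its odd part at $\omega\simeq E$. In both cases of Theorem 2 it follows that

$$\mathcal R\to\tfrac12|\tan\theta|\qquad\text{as }E/J\to\infty\text{ and }\Omega/E\to\infty .\tag{17}$$

By Eq. (12), every ratio between zero and infinity is obtained by tuning the boson asymmetry at sufficiently large $\gamma$.

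In case (i) the binding energy need not be sent to infinity. Set $\theta=\pi/2$, and take $C$ large enough that $E\ge240v$. The first term on the right of Eq. (16) is then at most about half the leading term, at every frequency. Equations (15) and (16) give

$$\mathcal R\ge c\,\frac{Z\,\Omega_0}{DE}-1\tag{18}$$

with an absolute constant $c>0$. They also give $F_{\rm even}/F_{\rm odd}=O(1/\Omega)$ at each fixed Matsubara frequency.

For $H_t=0$ the anomalous correlator connects only the two wells of one cell. Taking their distance as the unit of length, its component at zero pair momentum is

$$F(q,\omega)=2F_{\rm even}(\omega)\cos q-2iF_{\rm odd}(\omega)\sin q .\tag{19}$$

As $\Omega\to\infty$ only the second term survives. This is the odd-parity, odd-frequency singlet of Eq. (2).

The gap function behaves in the same way. For $H_t=0$ the parity, $n_1-n_2$ and the spin of every cell are conserved. The Nambu Green's function therefore splits into $2\times2$ blocks, such as that of $(c_{1\uparrow},c_{2\downarrow}^\dagger)$. Exchange of the wells combined with complex conjugation is a symmetry of $H$. Together with spin rotations it makes $F(\omega)$ real and gives both wells the same normal Green's function $G$. Inverting the block, which is possible because its anti-Hermitian part is definite, gives the exact anomalous self-energy

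$$\Delta(\omega)=-\frac{F(\omega)}{|G(\omega)|^2+F(\omega)F(-\omega)} .\tag{20}$$

The denominator is even in $\omega$, so $\Delta_{\rm even}/\Delta_{\rm odd}=F_{\rm even}/F_{\rm odd}$ at every frequency. At $\theta=\pi/2$ the ratio $\max|\Delta_{\rm odd}|/\max|\Delta_{\rm even}|$, taken over any fixed frequency window, thus grows at least linearly in $\Omega$.

The required coupling is moderate. For $\varphi=\pi/2$, $r=1/2$ and $g\approx0.94\,\Omega$, Eq. (12) gives $\theta=\pi/2$, $Z\approx0.14$ and $z\approx0.02$. One may then take $U=0$ and $J_{\rm ex}=2E$.

## IV. Conclusions

We have shown that inversion-breaking bosons rotate the order parameter of a Bose-Fermi mixture from even to odd frequency, by an angle equal to the geometric phase of two polaron clouds. The odd-to-even ratio can be made arbitrarily large in a superfluid phase whose existence is proved. This does not conflict with Ref. [8], since parity and time reversal are broken and all vertex corrections are kept. The thermodynamic instability debated for odd-frequency mean-field solutions [17] does not arise, because we work with the Gibbs state of a Hermitian Hamiltonian.

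The result has three limits.

- Pure odd-frequency pairing is reached only as $\Omega\to\infty$. The equal-time amplitude $\langle P\rangle$ stays nonzero, the even part being confined to times of order $1/\Omega$. We claim no odd-frequency dominance at $\omega\sim\Omega$.
- The pairs are tightly bound, and the constants have not been optimized.
- Theorem 2 uses explicit pair tunnelling. If pairs move only through single-fermion hopping, Theorem 1 still fixes the frequency dependence of any condensate, but we have not proved that one forms.

## Appendix A: Displacing the toy model bosons

Let $M$ be the one-particle boson Hamiltonian, $e_x$ the unit vector at site $x$, and $\langle\alpha,\alpha'\rangle=\sum_y\alpha_y^*\alpha'_y$. For fixed fermion densities, completing the square gives

$$b^\dagger Mb+g\sum_xn_x(b_x+b_x^\dagger)=(b-\alpha)^\dagger M(b-\alpha)-g^2\langle n,M^{-1}n\rangle,\tag{A1}$$

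where $\alpha=\sum_xn_x\alpha_x$ and $\alpha_x=-gM^{-1}e_x$. The boson ground state is $|\alpha\rangle=W(\alpha)|0\rangle$, with $W(\alpha)=e^{\alpha\cdot b^\dagger-\alpha^*\cdot b}$. We use

$$W(\alpha)W(\alpha')=e^{-i\,{\rm Im}\langle\alpha,\alpha'\rangle}W(\alpha+\alpha'),\qquad \langle\alpha|e^{-\tau b^\dagger Mb}|\alpha'\rangle=e^{-\frac12|\alpha|^2-\frac12|\alpha'|^2+\langle\alpha,e^{-\tau M}\alpha'\rangle}.\tag{A2}$$

The pair state is $c_{0\downarrow}^\dagger c_{x\uparrow}^\dagger|0\rangle\otimes|\alpha_x+\alpha_0\rangle$. For $\tau>0$ the fermion at $0$ is removed first, so

$$\begin{aligned}\chi(\tau)&=e^{-E\tau}\langle0|W(\alpha_x)\,e^{-\tau b^\dagger Mb}\,W(-\alpha_x)W(\alpha_x+\alpha_0)|0\rangle\\&=e^{-E\tau}e^{i\,{\rm Im}\langle\alpha_x,\alpha_0\rangle}\langle-\alpha_x|e^{-\tau b^\dagger Mb}|\alpha_0\rangle .\end{aligned}\tag{A3}$$

This is Eq. (6), with $w(\tau)=\langle\alpha_x,e^{-\tau M}\alpha_0\rangle$. For $\tau<0$ the sign from time ordering cancels the sign from removing the fermions in the opposite order. The sites $x$ and $0$ exchange roles, which conjugates the result.

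For the matrix (10), Eq. (A1) gives the cell spectrum quoted in Sec. III. Equation (12) follows from $\langle\alpha_\ell,\alpha_{\ell'}\rangle=g^2(M^{-2})_{\ell\ell'}$.

## Appendix B: Anomalous correlator of the superlattice

Fix a cell and write $H=h+H'+K$, where $H'$ does not involve the cell and $\|K\|\le v$. Put $H_0=h+H'$ and $\Xi={\rm Tr}\,e^{-\beta H}$. On the cell define the projectors

$$\Pi=\sum_s|\tilde s\rangle\langle\tilde s|,\qquad p=|\tilde0\rangle\langle\tilde0|+|\tilde S\rangle\langle\tilde S|,$$

with complements $\bar\Pi$ and $\bar p$. For $0<\tau<\beta$ let

$$C_{AB}(\tau)=\Xi^{-1}\,{\rm Tr}\big(e^{-(\beta-\tau)H}Ae^{-\tau H}B\big)=C_{BA}(\beta-\tau).$$

**The cost of exciting a cell.** Let $(R,\kappa)$ be either $(\bar\Pi,\Omega_0/2)$ or $(\bar p,E/2)$. In the isolated cell, the thermal probability of $\bar\Pi$ is at most $2e^{-\beta\Omega_0}$. That of $\bar p$ is at most $\frac72e^{-\beta E}+2e^{-\beta\Omega_0}$. Both are below $6e^{-2\beta\kappa}$. Since ${\rm Tr}\,e^{-\beta H_0}\le e^{\beta v}\Xi$, Eq. (13) gives ${\rm Tr}\,Re^{-\beta H_0}\le e^{-\beta\kappa}\Xi$. In Schatten norms this reads

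$$\|Re^{-\tau H_0}\|_{\beta/\tau}\le e^{-\kappa\tau}\,\Xi^{\tau/\beta}.\tag{B1}$$

Insert $e^{-\tau H}=e^{-\tau H_0}-\int_0^\tau d\tau'\,e^{-\tau'H_0}Ke^{-(\tau-\tau')H}$ and apply Hölder's inequality to obtain

$$\|Re^{-\tau H}\|_{\beta/\tau}\le\delta_R(\tau)\,\Xi^{\tau/\beta},\qquad\delta_R(\tau)=e^{-\kappa\tau}+v/\kappa .\tag{B2}$$

Hölder's inequality also gives $|C_{AB}|\le\|A\|\|B\|$. By Eq. (B2), this bound gains a factor $\delta_R(\tau)$ if $R$ stands next to $e^{-\tau H}$, and a factor $\delta_R(\beta-\tau)$ if $R$ stands next to $e^{-(\beta-\tau)H}$. We shall need

$$\int_0^\beta\delta_R\,d\tau\le\frac D\kappa,\qquad\int_0^\beta\delta_R(\tau)\delta_R(\beta-\tau)\,d\tau\le\beta e^{-\beta\kappa}+\frac{2v+\beta v^2}{\kappa^2}\le\frac{TD^2}{\kappa^2}.\tag{B3}$$

**Removing boson excitations.** Put $a=\Pi c\Pi$, so that $c=a+\bar\Pi c+\Pi c\bar\Pi$. Replacing both operators $c$ by $a$ changes the correlator by at most $2\delta_{\bar\Pi}(\tau)+2\delta_{\bar\Pi}(\beta-\tau)$. It therefore changes $F(\omega)$ by at most $8D/\Omega_0$.

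Let $\tilde c$ act on the states $|\tilde s\rangle$ as $c$ acts on $|s\rangle$. Equation (A2) at $\tau=0$ gives

$$a_{1\sigma}=\sqrt Z\,e^{-i\theta n_2}\,\tilde c_{1\sigma},\qquad a_{2\sigma}=\sqrt Z\,e^{i\theta n_1}\,\tilde c_{2\sigma},\tag{B4}$$

which implies Eq. (3).

**Reduction to two terms.** Since $pap=0$, we have $a=pa\bar p+\bar pap+\bar pa\bar p$. The correlator of $a_{1\uparrow}$ and $a_{2\downarrow}$ thus has nine terms. In seven of them a projector $\bar p$ stands next to both exponentials. By Eq. (B3), these contribute at most $28TD^2/E^2$ to $F(\omega)$.

For a one-fermion state $s$, put $X_s=|\tilde0\rangle\langle\tilde s|$, $Y_s=|\tilde s\rangle\langle\tilde S|$ and $f_s=C_{X_sY_s}$. The remaining two terms are built from

$$pa_{1\uparrow}=\sqrt Z\,X_{1\uparrow},\qquad a_{2\downarrow}p=-\sqrt{Z/2}\,e^{i\theta}\,Y_{1\uparrow},$$

$$a_{1\uparrow}p=\sqrt{Z/2}\,e^{-i\theta}\,Y_{2\downarrow},\qquad pa_{2\downarrow}=\sqrt Z\,X_{2\downarrow}.$$

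Their contribution to $-C_{a_{1\uparrow}a_{2\downarrow}}(\tau)$ is $(Z/\sqrt2)[e^{i\theta}f_{1\uparrow}(\tau)-e^{-i\theta}f_{2\downarrow}(\beta-\tau)]$. With $\hat f(\omega)=\int_0^\beta e^{i\omega\tau}f\,d\tau$, its transform is

$$F_0(\omega)=\frac Z{\sqrt2}\left[e^{i\theta}\hat f_{1\uparrow}(\omega)+e^{-i\theta}\hat f_{2\downarrow}(-\omega)\right].\tag{B5}$$

**Equation of motion.** Because $[H_0,X_s]=-EX_s$, we have $f_s'=-Ef_s+\rho_s$, where $\rho_s=C_{[K,X_s]\,Y_s}$. Since $Y_s=\bar pY_s$, we also have $|\rho_s|\le2v\,\delta_{\bar p}(\tau)$. Integration by parts gives

$$(E-i\omega)\hat f_s(\omega)=\langle\{X_s,Y_s\}\rangle+\hat\rho_s(\omega)=m+\hat\rho_s(\omega),\qquad|\hat\rho_s|\le4vD/E .\tag{B6}$$

In Eq. (B5), the term $m$ produces the leading term of Eq. (14). The terms $\hat\rho_s$ add at most $4\sqrt2\,vD/E^2\le6TD^2/E^2$. Summing the three errors proves Eq. (14).

For the other correlators listed in Theorem 1 the same steps apply, with each operator decomposed by the projectors of its own cell. The anticommutator in Eq. (B6) then vanishes, and only the errors remain.

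**The case $H_t=0$.** Now the fermion state of a cell can change under $e^{-\tau H}$ only between $0$ and $S$. Each $a$ removes one fermion, so a nonzero trace must follow the cycle $S\to s\to0\to S$ with a one-fermion state $s$. The seven terms estimated above therefore vanish, and $|F-F_0|\le8D/\Omega_0$.

Furthermore $K$ annihilates one-fermion states, so that

$$X_se^{-\tau H}Y_s=X_se^{-\tau H_0}Y_s=e^{-E\tau}e^{-\tau H'}|\tilde0\rangle\langle\tilde S| .$$

Hence $f_s=f$ is independent of $s$, and the even and odd parts of Eq. (B5) are exactly

$$F_{0,\rm even}=\frac{Z\cos\theta}{\sqrt2}\big[\hat f(\omega)+\hat f(-\omega)\big],\qquad F_{0,\rm odd}=\frac{iZ\sin\theta}{\sqrt2}\big[\hat f(\omega)-\hat f(-\omega)\big].\tag{B7}$$

Since $e^{-\tau H}Y_s=e^{-\tau H_0}Y_s$, we may use Eq. (B1) in place of Eq. (B2). This gives $|f|\le e^{-E\tau/2}$ and $|\rho|\le2ve^{-E\tau/2}$. The first bound yields $|\hat f|\le2/E$ and proves Eq. (15). The second yields $|\hat\rho|\le4v/E$ and $|\hat\rho(\omega)-\hat\rho(-\omega)|\le16v|\omega|/E^2$. By Eq. (B6),

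$$\big|(E^2+\omega^2)[\hat f(\omega)-\hat f(-\omega)]-2i\omega m\big|\le24v|\omega|/E ,$$

which proves Eq. (16). ∎

## Appendix C: Superfluid order of the dressed pairs

Put $\sigma^x=P+P^\dagger$ and $\sigma^y=i(P-P^\dagger)$. Let $B^x,B^y$ be the same combinations of $\tilde P=|\tilde0\rangle\langle\tilde S|$. For $\nu=x,y$,

$$p\sigma^\nu p=\sqrt z\,B^\nu,\qquad(B^\nu)^2=p,\qquad[h,B^\nu]=0 .$$

Equation (B2) at $\tau=\beta/2$ gives

$$\epsilon\equiv\langle\bar p\rangle^{1/2}\le2(v+T)/E .\tag{C1}$$

For any bounded operator $A$, the Cauchy-Schwarz inequality gives $|\langle A\rangle-\langle pAp\rangle|\le2\epsilon\|A\|$. In particular $u(\eta)\equiv\langle\sigma^x\rangle=2\sqrt z\,{\rm Re}\,m+O(\epsilon)$. We may take $v\le7J$. All constants implied by $O(\cdot)$ below are absolute.

**A fluctuation inequality.** Let $(A,A)=T\int_0^\beta C_{A^\dagger A}\,d\tau$ be the Duhamel function. For Hermitian $A$ and $B$,

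$$\tfrac12|\langle\{A,B\}\rangle|\le(A,A)^{1/2}\Big(\|B\|^2+\tfrac\beta4\langle[B,[H,B]]\rangle\Big)^{1/2}.\tag{C2}$$

This is a two-operator variant of the Falk-Bruch inequality [18]. To prove it, let $\pi_k$ be the Gibbs weights of the levels $E_k$. Put $y_{kl}=\beta(E_l-E_k)/2$ and $\lambda_{kl}=(\pi_k-\pi_l)/(2y_{kl})$, extended by continuity to $y_{kl}=0$. Then

$$\tfrac12(\pi_k+\pi_l)=\lambda_{kl}\,y_{kl}\coth y_{kl}\le\lambda_{kl}\sqrt{1+y_{kl}^2}.$$

Now apply the Cauchy-Schwarz inequality, using $\sum\lambda_{kl}|A_{kl}|^2=(A,A)$, $(B,B)\le\|B\|^2$ and $\sum\lambda_{kl}y_{kl}^2|B_{kl}|^2=\frac\beta4\langle[B,[H,B]]\rangle$.

We shall use a bare operator for $A$ and a dressed one for $B$. The boson frequency then drops out of the double commutator.

**The uniform mode.** Let $\delta\sigma^\nu=N^{-1}\sum_i\sigma_i^\nu-\langle\sigma^\nu\rangle$. By particle-number symmetry, $\Xi$ depends only on the modulus of a complex field $\eta$. Hence

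$$\langle\sigma^y\rangle=0,\qquad(\delta\sigma^y,\delta\sigma^y)=\frac{Tu}{N\eta},\qquad(\delta\sigma^x,\delta\sigma^x)=\frac{Tu'(\eta)}N .$$

The function $u$ is nondecreasing and lies in $[0,1]$. The interval $[\eta/2,\eta]$ therefore contains a field at which

$$(\delta\sigma^\nu,\delta\sigma^\nu)\le\frac{2T}{N\eta},\qquad\nu=x,y.\tag{C3}$$

By monotonicity it suffices to bound $u$ from below at that field, and we work there from now on.

**Case (i).** We use the infrared bound of Refs. [16,19] in the following form. Suppose that the on-site Hamiltonian and $\sigma^x,\sigma^y$ are real symmetric matrices in a common basis. Let the coupling on an even torus be $-\frac J2\sum_{\langle ij\rangle}(\sigma_i^x\sigma_j^x+\sigma_i^y\sigma_j^y)$. Then the normalized Fourier modes with $k\ne0$ obey

$$(\sigma_k^\nu,\sigma_k^\nu)\le\frac{T}{J\sum_{a=1}^3(1-\cos k_a)} .\tag{C4}$$

The reality condition holds here despite the phase $\varphi$. On the fermion states $0$ and $S$, diagonalizing $M$ and then rephasing and shifting the boson modes gives

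$$h=\sum_\pm\Omega(1\pm r)\,(b_\pm-\xi_\pm\sigma^z)^\dagger(b_\pm-\xi_\pm\sigma^z),$$

with real $\xi_\pm$ and $\sigma^z=|S\rangle\langle S|-|0\rangle\langle0|$. On the other seven fermion states, displacements reduce $h$ to free bosons plus a constant. None of these transformations changes $\sigma^x$ or $\sigma^y$.

Choose a basis in which $\sigma^x$ and $\sigma^y$ are real, so that $\sigma^z$ is imaginary, and substitute $b_\pm\to ib_\pm$. Then $h$ and the field term are real. The inequality between partition functions that underlies Eq. (C4) holds for every cutoff on the boson number. It survives removal of the cutoff at fixed $L$ by the min-max principle.

Let $A^\nu=\sigma_j^\nu-\langle\sigma^\nu\rangle$. Summing over $k$ with Eqs. (C3) and (C4) gives

$$(A^\nu,A^\nu)\le\frac{I\,T}{3J}+o(1)\qquad(L\to\infty),\tag{C5}$$

where $I=1.5163\ldots$ is Watson's integral [20].

Next we bound the double commutators. The operator $K$ is linear in $P_j$ and $P_j^\dagger$, and $\sum_\nu B^\nu\tilde PB^\nu=0$. Hence

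$$\sum_\nu\langle[B^\nu,[H,B^\nu]]\rangle=-4\,{\rm Re}\langle pK\rangle .$$

Projecting the cell and its six neighbours onto the ranges of their projectors $p$ changes this by $O(J\epsilon)$. The projected tunnelling is $-zJ(\tilde P_j^\dagger\sum_i\tilde P_i+{\rm h.c.})$. It couples a spin $1/2$ to a total spin of at most $3$, so its norm is $\sqrt{12}\,zJ$. Therefore

$$\sum_\nu\langle[B^\nu,[H,B^\nu]]\rangle\le8\sqrt3\,zJ+O(J\epsilon+\eta).\tag{C6}$$

On the other hand, $p\sigma^\nu B^\nu=\sqrt z\,p$ and $\sqrt z\langle B^x\rangle=u+O(\epsilon)$, so

$$\sum_\nu\tfrac12\langle\{A^\nu,B^\nu\}\rangle\ge2\sqrt z-\frac{u^2}{\sqrt z}-O(\epsilon/\sqrt z).\tag{C7}$$

Sum Eq. (C2) over $\nu$, use the concavity of the square root, and insert Eqs. (C5)–(C7). The result is

$$1-\frac{u^2}{2z}\le\left(\frac I{\sqrt3}+\frac{I\,T}{3zJ}\right)^{1/2}+O\!\left(\frac{\epsilon+\eta/J}{z}\right)+o(1).\tag{C8}$$

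For $T\le zJ/8$ the square root is below $0.969$. Thus $u^2\ge0.06\,z-O(\epsilon+\eta/J)-o(1)$.

**Case (ii).** For $i\ne j$ the operator $\sigma_i^\nu$ commutes with $p_j$, so $\langle\sigma_i^\nu\sigma_j^\nu\rangle=\sqrt z\langle\sigma_i^\nu B_j^\nu\rangle+O(\epsilon)$. Average over $i$ and apply Eq. (C2) with $A=\delta\sigma^\nu$, using Eq. (C3) and $\|[B,[H,B]]\|\le4v$. The average equals $\langle\sigma^\nu\rangle^2+O(\epsilon)+o(1)$. The pair-tunnelling energy per cell is therefore $-\frac J4[u^2+O(\epsilon)]+o(1)$.

By the Gibbs variational principle, the terms $h_j$ and the entropy together contribute at least $-T\ln{\rm Tr}\,e^{-\beta h}$ per cell to the free energy. By Eq. (13) this is at least $-0.8\,T$. Hopping contributes at least $-zJ/8$, and the field at least $-\eta$.

The product of the states $(|\tilde0\rangle+|\tilde S\rangle)/\sqrt2$ has zero hopping energy. Using it as a trial state, the free energy per cell is at most $-zJ/4+o(1)$. Comparison of the two bounds gives

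$$u^2\ge z-\frac4J\Big(\frac{zJ}8+0.8\,T\Big)-O(\epsilon+\eta/J)-o(1)\ge0.1\,z-O(\epsilon+\eta/J)-o(1).\tag{C9}$$

In both cases, Eq. (C1) and the hypotheses give $\epsilon+\eta/J=O(z/C)$. For large $C$ and $L$ we obtain $u\ge0.24\sqrt z$, and hence ${\rm Re}\,m\ge1/10$. ∎
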